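\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defnn}{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}_{\omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Spectral metric spaces and Weyl laws for ergodic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kesseb\"ohmer and Samuel attached to each H\"older Gibbs measure a spectral triple which metrises the weak-$*$-topology and whose noncommutative integral recovers the measure and its entropy. For the same triple over an arbitrary ergodic measure of positive entropy, we give necessary and sufficient conditions for each conclusion. The integral formula holds whenever the strong mixing coefficients are summable. If they are only $O(1/n)$, any invariant measure can appear as an extra term, and the integral need not determine the measure. We also sharpen the formula to a Weyl law. An ergodic Gibbs measure in the sense of Dobrushin, Lanford and Ruelle, with no modulus of continuity assumed, obeys this law if and only if it is not an arithmetic Markov measure.
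\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of a shift invariant measure can be read off from a Dirac operator. It builds on the work of Kesseb\"ohmer and Samuel \cite{KS}, who treated Gibbs measures of H\"older potentials within Connes' noncommutative geometry \cite{C}.

\begin{defnn}
A \emph{spectral triple} $(A,H,D)$ is given by a unital $C^*$-algebra $A$, a faithful representation $\pi$ of $A$ on a separable Hilbert space $H$, and a self-adjoint operator $D$ on $H$ with compact resolvent, such that, for a dense set of $a\in A$, the operator $\pi(a)$ preserves the domain of $D$ and $[D,\pi(a)]$ is bounded.
\end{defnn}

The commutators define a pseudo-metric on the state space of $A$, and in dimension one the Dixmier traces $\Tr(\pi(a)|D|^{-1})$ serve as integrals. In \cite{KS} the algebra consists of the continuous functions on a topologically exact subshift of finite type, $H=L^2(\mu)$, and $D$ is diagonal in a Haar basis. It is shown there, for H\"older Gibbs measures $\mu$, that the pseudo-metric induces the weak-$*$-topology, and the integral is identified with $\mu$ divided by its entropy.

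\subsection{Earlier work on spectral triples for subshifts}

Spectral triples for Cantor sets go back to Connes \cite{C}. They were developed by Guido and Isola \cite{GI}, Pearson and Bellissard \cite{PB}, and Christensen and Ivan \cite{CI}, whose construction is refined in \cite{KS}. Julien and Putnam \cite{JP} studied Christensen--Ivan triples on subshifts and found examples with bounded and with unbounded Connes distance.

Sharp \cite{Sh} recovered H\"older Gibbs measures from a different triple. The least regular potentials for which we know a general result of this kind are those of Cioletti, Hataishi, Lopes and Stadlbauer \cite{CHLS}. They work with versions of Sharp's triple, also for non-symbolic maps, and on a subshift they require the $n$-th variation of the potential to be $O(n^{-s})$ with $s>1$. They also compare the resulting metric with a Wasserstein metric, and they give continuous potentials for which their zeta function representation fails.

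The counting in \cite{KS} uses Lalley's renewal theorem \cite{La89}, which, like its extension \cite{KK}, assumes H\"older continuity. In the non-arithmetic H\"older case it yields exact eigenvalue asymptotics. Renewal theorems for stationary increments under weak dependence hypotheses are due to Berbee \cite{Be} and Lalley \cite{La86}. For the role of Weyl laws as a strong form of Connes' integration formula, see Ponge \cite{Po}.

\subsection{Main results}

We keep the Dirac operator of \cite{KS} and enlarge the class of measures. For every non-atomic $\mu$, Theorem \ref{thm:metric} computes Connes' distance between points up to factors depending only on the size of the alphabet. It also says exactly when this distance is a metric, and exactly when it induces the weak-$*$-topology.

Now let $\mu$ be ergodic with entropy $h>0$, and let $b$ be the limiting probability that a long word has more than one continuation. Theorem \ref{thm:integral} gives a necessary and sufficient condition for
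\begin{equation}\label{eq:int}
\Tr(\pi(a)|D|^{-1})=\frac bh\int a\,d\mu
\end{equation}
to hold for all continuous $a$ and all Dixmier traces. The condition is met if cylinder measures decay exponentially, or if the strong mixing coefficients $\alpha(n)$ are summable. In general, when the left side is defined, it exceeds the right side by the integral against a positive invariant measure. Every such measure occurs, already with $\alpha(n)=O(1/n)$, and two different mixing measures can have the same noncommutative integral. Each ergodic measure is an equilibrium state of some continuous potential \cite{Ru}, so the theorem of \cite{KS} does not extend to all continuous potentials.

The factor $b$ is absent from the formula in the arXiv version of \cite{KS}. It equals one if every letter has at least two successors. Otherwise, for instance on the golden mean shift, it is needed, because a word with one continuation carries no Haar function.

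Our third result removes the logarithmic averaging from \eqref{eq:int}. Writing $s_k$ for singular values, Theorem \ref{thm:weyl} concerns the Weyl law
\begin{equation}\label{eq:weyl}
\lim_{k\to\infty}k\,s_k(\pi(a)|D|^{-1})=\frac bh\int|a|\,d\mu .
\end{equation}
For an ergodic Dobrushin--Lanford--Ruelle (DLR) measure, \eqref{eq:weyl} holds if and only if $\mu$ is not an arithmetic Markov measure. This covers all absolutely summable interactions, including the Dyson model in its phase transition regime. The law also holds for non-lattice submultiplicative measures, and so for non-lattice Gibbs measures in Bowen's sense. For general measures, being non-lattice is not enough (Proposition \ref{prop:chacon}). We leave open whether a lattice submultiplicative measure outside the DLR class can satisfy \eqref{eq:weyl}.

\subsection{Outline of the paper}

Section \ref{sec:ncg} recalls Connes' pseudo-metric and Dixmier traces. Section \ref{sec:dyn} introduces the classes of measures and proves the counting results. Section \ref{sec:main} defines the triple and proves the results described above.

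\section{Connes' pseudo-metric and Dixmier traces}\label{sec:ncg}

\subsection{The pseudo-metric}

For $a\in A$, let $L(a)\in[0,\infty]$ be the norm of the form
\[
Q_a(f,g):=\langle \pi(a)f,Dg\rangle-\langle \pi(a)Df,g\rangle
\]
on a core of $D$. It is finite exactly when $\pi(a)$ preserves the domain of $D$ and $[D,\pi(a)]$ is bounded, and then $L(a)=\|[D,\pi(a)]\|$. \emph{Connes' pseudo-metric} on states is
\[
d(p,q):=\sup\{|p(a)-q(a)|: L(a)\le1\}.
\]
It is a metric precisely when it is finite. The triple is then called a \emph{spectral metric space}.

\subsection{Singular values}

The ideal $\mathcal L^{1,+}$ consists of the compact operators $T$ with $\sum_{k\le N}s_k(T)=O(\ln N)$. For positive $T\in\mathcal L^{1,+}$, a Dixmier trace $\Tr(T)$ is a dilation invariant generalised limit of
\begin{equation}\label{eq:means}
\frac1{\ln N}\sum_{k\le N}s_k(T).
\end{equation}
It extends to a positive linear trace vanishing on finite rank operators \cite{C}. All Dixmier traces agree on a positive $T$ if and only if \eqref{eq:means} converges \cite{LSS}. We set $|D|^{-1}=0$ on $\ker D$.

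\begin{lem}\label{lem:taub}
For compact $T$, let $\Theta(r)$ be the sum of those $s_k(T)$ which are at least $e^{-r}$. Then $T\in\mathcal L^{1,+}$ if and only if $\Theta(r)=O(r)$. In this case \eqref{eq:means} and $\Theta(r)/r$ have the same upper limit and the same lower limit.
\end{lem}

\begin{proof}
We always have $\sum_{k\le N}s_k\le\Theta(\ln N)+1$. If $T\in\mathcal L^{1,+}$, then $s_N=O(N^{-1}\ln N)$. Hence $\Theta((1-\delta)\ln N)\le\sum_{k\le N}s_k$ for each $\delta\in(0,1)$ and all large $N$.
\end{proof}

\section{Gibbs measures and renewal theorems}\label{sec:dyn}

Let $\Sigma$ be an alphabet of $l\ge2$ letters, let $\sigma$ be the shift on $\Sigma^{\mathbb N}$, and let $\mu$ be a Borel probability measure with support $X\subseteq\Sigma^{\mathbb N}$. For a word $w$, let $[w]\subseteq X$ be its cylinder and $m_w:=\mu([w])$. Let $W$ be the set of words with $m_w>0$, including the empty word $\varnothing$. We write $v\preceq w$ if $v$ is a prefix of $w$, and $x|n$ for the prefix of $x$ of length $n$. Put
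\[
I(w):=-\ln m_w,\qquad I_n(x):=I(x|n),\qquad \beta(w):=\#\{i\in\Sigma:wi\in W\}-1 .
\]
A word $w\in W$ is \emph{branching} if $\beta(w)\ge1$. Birkhoff sums are denoted by $S_n\psi$.

For the rest of this section $\mu$ is $\sigma$-invariant, with entropy $h$ and two-sided extension $\hat\mu$. The functions $\beta_n(x):=\beta(x_{-n+1}\cdots x_0)$ decrease to a limit $\beta_\infty$. Set
\[
b_j:=\hat\mu(\beta_\infty=j),\qquad b:=\sum_{j\ge1}b_j .
\]
The entropy of a letter given the $n$ preceding ones is at most $\hat\mu(\beta_n\ge1)\ln l$, so $h\le b\ln l$. The \emph{strong mixing coefficient} $\alpha(n)$ is the supremum of $|\mu(E\cap F)-\mu(E)\mu(F)|$ over all $j$, all $E$ depending on $x_1,\dots,x_j$ and all $F$ depending on $x_{j+n},x_{j+n+1},\dots$.

\subsection{Classes of Gibbs measures}

\begin{defn}
\begin{enumerate}
\item The measure $\mu$ is \emph{weak Gibbs} for $\psi\in C(X;\R)$ if $\|I_n+S_n\psi\|_\infty=o(n)$. It is \emph{Bowen--Gibbs} if this norm is bounded.
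\item It is \emph{submultiplicative} if $m_{uv}\le Cm_um_v$ for some $C$ and all $u,v$.
\item Let $X$ be the subshift of finite type of a primitive $l\times l$ matrix $\mathcal A$. Call $u,u'\in W$ \emph{interchangeable} if they have the same length, first letter and last letter. Then $\mu$ is a \emph{DLR measure} if, for each such pair, the limit
\[
c_{u,u'}(y,z):=\lim_{n,k\to\infty}\bigl(I(y_{-n}\cdots y_{-1}\,u\,z_1\cdots z_k)-I(y_{-n}\cdots y_{-1}\,u'z_1\cdots z_k)\bigr)
\]
exists uniformly over the admissible two-sided sequences $yuz$.
\item A Markov measure of order $p\ge1$ is \emph{arithmetic} if there is $\tau>0$ such that $I(u)-I(s)\in\tau\Z$ whenever $|s|=p$ and $u\in W$ both begins and ends with $s$.
\end{enumerate}
\end{defn}

Condition (3) says that the conditional laws of $\hat\mu$ given the outside of a finite interval have continuous versions which are positive on admissible configurations. It holds for the invariant Gibbs states of every absolutely summable interaction, and in particular for the equilibrium measures considered in \cite{KS}; see \cite{Ru}. Bowen--Gibbs measures are clearly submultiplicative.

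We shall use the following property:
\begin{equation}\tag{H}\label{H}
\text{there is $M$ such that $m_{wu}\le m_w/2$ and $m_{uw}\le m_w/2$ whenever $|u|=M$.}
\end{equation}
It implies that $\max_{|w|=n}m_w$ decays exponentially, so that $h>0$. It also implies that the number of $n$ for which $I(x|n)$, or $I(x_{-n+1}\cdots x_0)$, lies in a given interval is bounded in terms of the length of the interval alone.

\begin{lem}\label{lem:H}
Non-atomic submultiplicative measures and DLR measures satisfy \eqref{H}. Bowen--Gibbs and DLR measures satisfy $m_{wi}\ge cm_w$ for some $c>0$ and all $wi\in W$ with $i\in\Sigma$.
\end{lem}

\begin{proof}
If $\mu$ is non-atomic, then $\max_{|u|=n}m_u\to0$ by compactness. This settles the submultiplicative case, and the claim for Bowen--Gibbs measures is immediate.

Let $\mu$ be DLR. For each interchangeable pair, the ratios $m_{wuv}/m_{wu'v}$ are bounded for long $w,v$. By summing over extensions, they are bounded for all $w,v$. Choose $N$ so that all entries of $\mathcal A^N$ are at least $2$. If $w\ne\varnothing$, $|u|=N$ and $wu\in W$, there is $u'\neq u$ of the same length and last letter with $wu'\in W$. Then $m_{wu'}\ge cm_{wu}$, so $m_{wu}\le m_w/(1+c)$. Iterating, and arguing likewise on the left, gives \eqref{H}.

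Finally, given $wi\in W$ with $w\neq\varnothing$, choose $u$ with $|u|=N+1$ and $m_{wu}\ge l^{-N-1}m_w$. Comparing $u$ with a word of the same length and last letter which begins with $i$ gives $m_{wi}\ge c'm_w$.
\end{proof}

\subsection{Counting on the logarithmic scale}

The noncommutative integral is governed by the function
\[
Z_r(x):=\#\{n\ge0: x|n\text{ is branching and }I_n(x)\le r\}
\]
and by the condition that long words of large measure are negligible:
\begin{equation}\tag{U}\label{U}
\lim_{K\to\infty}\limsup_{r\to\infty}\frac1r\sum_{\substack{w\text{ branching}\\ I(w)\le r,\ |w|>Kr}}m_w=0 .
\end{equation}

\begin{lem}\label{lem:mix}
Suppose that $0<m_i<1$ for some letter $i$. There is $C$ such that, for $r\ge1$, $k:=\lceil Cr\rceil$ and $n\ge k$,
\[
\mu(I_n\le r)\le C\alpha(\lfloor n/k\rfloor).
\]
\end{lem}

\begin{proof}
Let $g:=\lfloor n/k\rfloor$ and $\eta:=\min(m_i,1-m_i)/2$. For $1\le j\le k$, let $\xi_j$ be the indicator of $\{x_{jg}=i\}$ and let $P_j:=\mu(\xi_j=1\mid\xi_1,\dots,\xi_{j-1})$. Splitting according to the sign of $P_j-m_i$ gives $\int|P_j-m_i|\,d\mu\le2\alpha(g)$.

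Call $j$ good for $x$ if $|P_j(x)-m_i|\le\eta$. At a good index both values of $\xi_j$ have conditional probability at most $1-\eta$. So $m_{x|n}\le(1-\eta)^G$, where $G$ is the number of good indices. If $(1-\eta)^{C/2}<e^{-1}$, then $I_n(x)\le r$ forces $G<k/2$. The expectation of $k-G$ is at most $2k\alpha(g)/\eta$, so this event has measure at most $4\alpha(g)/\eta$.
\end{proof}

\begin{prop}\label{prop:Z}
Let $\mu$ be ergodic with $h>0$.
\begin{enumerate}
\item $Z_r/r\to b/h$ almost everywhere.
\item $r^{-1}\int Z_r\,d\mu\to b/h$ if and only if \eqref{U} holds.
\item \eqref{U} holds if $\max_{|w|=n}m_w$ decays exponentially, or if $\sum_n\alpha(n)<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By the Shannon--McMillan--Breiman theorem, $\{n:I_n(x)\le r\}$ is an initial interval of length $(1+o(1))r/h$. In the two-sided extension,
\[
\beta_\infty(\sigma^nx)\le\beta(x|n)\le\beta_p(\sigma^nx)\qquad(n\ge p).
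\]
Apply Birkhoff's theorem and let $p\to\infty$. The $n$ for which $x|n$ is branching therefore have density $b$.

(2) Let $Z_r^K$ count only the $n\le Kr$. For $K>1/h$ we have $Z^K_r/r\to b/h$ boundedly, and the sum in \eqref{U} equals $\int(Z_r-Z_r^K)\,d\mu$.

(3) In the first case the sum in \eqref{U} is empty for large $K$ and $r$. In the second, Lemma \ref{lem:mix} bounds it by $Ck\sum_{g\ge\lfloor Kr/k\rfloor}\alpha(g)$, where $k\le(C+1)r$.
\end{proof}

The next theorem shows how badly \eqref{U} can fail. The hidden chain in its proof is of the kind used by Doukhan, Massart and Rio \cite{DMR}. Long stays near a periodic orbit are familiar from Hofbauer's examples \cite{Ho}.

\begin{thm}\label{thm:defect}
Let $\nu$ be an invariant probability measure on $\Sigma^{\mathbb N}$ and let $t>0$. There is a fully supported invariant measure $\mu$ with $h>0$, $\alpha(n)=O(1/n)$ and $\inf_{w,i}m_{wi}/m_w^2>0$, such that
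\begin{equation}\label{eq:defect}
r^{-1}Z_r\,\mu\longrightarrow h^{-1}\mu+t\nu\qquad\text{in the weak-$*$-topology.}
\end{equation}
For $l=2$ there are two distinct measures of this kind, for suitable choices of $t$ and $\nu$, whose limits in \eqref{eq:defect} coincide.
\end{thm}

\begin{proof}
\emph{Construction.} Choose words $z_k$ of length $k$ such that the invariant probability measures $\nu_k$ on the orbits of the periodic points $z_k^\infty$ converge to $\nu$. Prefixes of a generic point for $\nu$ will do, and such a point exists by \cite{Si}.

Let $c:=t\ln2$. The \emph{types} are $0$ and the integers $k\ge k_0\ge1$. Put $p_k:=c2^{-k}$ for $k\ge k_0$, with $k_0$ so large that $p_0:=1-\sum_{k\ge k_0}p_k\ge9/10$. For all types put
\[
\eps_k:=2^{-k},\qquad \bar u:=\sum_kp_k\eps_k,\qquad q_k:=p_k\eps_k/\bar u .
\]
Consider the Markov chain on pairs $(k,j)$ of a type and an \emph{age} $j\ge0$. It moves from $(k,j)$ to $(k,j+1)$ with probability $1-\eps_k$, and to $(k',0)$ with probability $\eps_kq_{k'}$. We run it with its stationary law $p_k\eps_k(1-\eps_k)^j$.

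The state $(0,0)$ emits an independent letter with a fixed positive law $(\gamma_i)$. For $k\ge k_0$, the state $(k,j)$ emits the $(j+1)$-th letter of $z_k^\infty$. Let $\mu$ be the law of the emitted sequence. It has full support, so every word is branching. Conditioning on the chain gives $h\ge p_0H(\gamma)>0$, where $H(\gamma)$ is the entropy of $\gamma$. The visits to age zero cut the sequence into independent, identically distributed \emph{blocks} of mean length $1/\bar u$.

\emph{Mixing.} The types form a Markov chain with transition operator
\[
Pf=(1-\eps)f+\bar u^{-1}\langle f,\eps\rangle\eps\quad\text{on }\ell^2(p).
\]
This operator is positive semidefinite and fixes the constants. So, given that a block starts at time $s$, the probability that one starts at time $s+n$, with $n\ge1$, is $\bar u^{-1}\langle\eps,P^{n-1}\eps\rangle\ge\bar u$. Hence each state of age at most $n$ has, at time $s+n$, at least its stationary probability.

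The stationary probability of an age of at least $n$ is $\sum_kp_k(1-\eps_k)^n=O(1/n)$. This is also the probability that no block starts during $n$ given consecutive times. Conditioning on the first block start in the first half of a gap of length $n$ now gives $\alpha(n)=O(1/n)$. In particular $\mu$ is mixing.

Call $w$ \emph{heavy} if $I(w)\le r$. If there is a heavy word of length $n$, Lemma \ref{lem:mix} gives $e^{-r}=O(r/n)$. Hence
\begin{equation}\label{eq:maxZ}
\|Z_r\|_\infty=O(re^r).
\end{equation}

\emph{The bound on $m_{wi}$.} Let $w\ne\varnothing$, and let $n\ge0$ be least with $c2^{-n}\le m_w/2$. With probability at least $m_w/2$, the sequence begins with $w$ and the type at time $|w|$ is at most $n$. So $m_{wi}\ge\frac12m_w2^{-n}q_0\gamma_i\ge c'm_w^2$.

\emph{After the first block.} Let $\mathsf k$ be the type at time $1$, and let $R\ge1$ be the number of letters of the current block from time $1$ on. Given $\mathsf k=k$, the variable $R$ is geometric with mean $2^k$ and independent of the age. Write $Z_r=Y_r+Y_r'$ with $Y_r:=\min(Z_r,R)$, and split $\sigma^Rx=B_1B_2\cdots$ into blocks. Subwords of heavy words are heavy, so
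\[
0\le Y'_r\le Z_r(\sigma^Rx)\le\sum_{j\ge1}|B_j|\,\one\{B_1\cdots B_{j-1}\text{ is heavy}\}.
\]
There are finitely many heavy words, and at most $e^r$ of them are maximal for $\preceq$. A block is a prefix of a given sequence with probability at most $\theta:=1-q_0\min_i\gamma_i$. So $B_1\cdots B_j$ is heavy with probability at most $e^r\theta^j$.

Choose $C$ with $\theta^C=e^{-2}$. The terms with $j>Cr$ have total expectation $o(1)$, and $r^{-1}\sum_{j\le Cr}|B_j|$ converges in $L^1$. Hence $Y_r'/r$ is uniformly integrable. By Proposition \ref{prop:Z}(1), it tends to $1/h$ in $L^1$.

\emph{The first block.} Note that $p_k\mathbb E(R\mid\mathsf k=k)=c$ for $k\ge k_0$. By \eqref{eq:maxZ}, the types $k>r/\ln2$ contribute $O(\ln r)$ to $\mathbb EY_r$.

Fix $\delta\in(0,1)$ and let $k_0\le k\le(1-\delta)r/\ln2$. Given $\mathsf k=k$, each residue of the age modulo $k$ has probability at least $(1-2^{-k})^k/k\ge1/(2k)$. So every subword of $z_k^\infty$ of length at most $2^k\sqrt r$ has measure at least $p_k(2k)^{-1}4^{-\sqrt r}$, and is heavy when $r$ is large. It follows that $Y_r\ge\min(R,\lfloor2^k\sqrt r\rfloor)$ on $\{\mathsf k=k\}$. Thus $p_k\mathbb E(R-Y_r\mid\mathsf k=k)\to0$, uniformly in these $k$.

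Letting $\delta\to0$, we obtain for locally constant $a$ that
\[
\mathbb E(aY_r)=\sum_{k_0\le k\le r/\ln2}p_k\mathbb E(aR\mid\mathsf k=k)+o(r).
\]
As $k\to\infty$, the age modulo $k$ becomes uniform in total variation. The $k$-th summand is therefore $c\int a\,d\nu_k+o(1)$. Hence $\mathbb E(aY_r)/r\to t\int a\,d\nu$, which proves \eqref{eq:defect}.

\emph{Two measures with one limit.} Take $l=2$, $t=2$ and $\gamma=(1/4,3/4)$, and let a bar denote the exchange of the two letters. For every choice of $\mathbf z=(z_k)$ we have $h>1/2$, and the first letter has measure at most $13/40$. So $\mu\ne\bar\mu$, and
\[
\Psi(\mathbf z):=\frac{1}{2h}\,\bar\mu+\Bigl(1-\frac1{2h}\Bigr)\frac{\mu+\bar\mu}2
\]
is an invariant probability measure. If $\mathbf z$ and $\mathbf z'$ agree up to index $n$, the two processes have a stationary coupling in which letters differ with probability at most $c2^{-n}$. Thus $\mu$ depends continuously on $\mathbf z$ in the product topology. By Fano's inequality so does $h$, and hence so does $\Psi$.

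Choose $\mathbf z$ recursively. Complete the words of index less than $k$ arbitrarily to a sequence $\mathbf z^{(k)}$. Then pick $z_k$ so that $\nu_k$ is as close as possible to $\Psi(\mathbf z^{(k)})$, in a fixed metric for the weak-$*$-topology. We have $\Psi(\mathbf z^{(k)})\to\Psi(\mathbf z)$, and $\Psi(\mathbf z)$ has a generic point, so $\nu_k\to\Psi(\mathbf z)$. The limit $\mu/h+2\Psi(\mathbf z)$ in \eqref{eq:defect} is a multiple of $\mu+\bar\mu$. By symmetry it is also the limit for $\bar\mu$.
\end{proof}

\subsection{A renewal theorem without regularity}

Put $J_n(x):=I_{n+1}(x)-I_n(\sigma x)\ge0$. It is classical that $J_n$ converges almost everywhere to a function $J$ with $\int J\,d\mu=h$, and that $\sup_nJ_n$ is integrable \cite{Chu}. The map
\[
\tilde\sigma(x,t):=(\sigma x,t+J(x))
\]
preserves the product of $\mu$ and Lebesgue measure.

\begin{defn}
An ergodic measure $\mu$ is of \emph{type $\mathrm{III}_1$} if every $\tilde\sigma$-invariant function in $L^\infty(X\times\R)$ is constant. It is \emph{lattice} if $g=e^{i\xi J}\,g\circ\sigma$ almost everywhere, for some real $\xi\ne0$ and some measurable $g$ of modulus one.
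\end{defn}

The first name comes from Krieger's classification; see \cite{Sc}. As in Feller's proof of Blackwell's theorem \cite{Fe}, we identify the limit points of the translated renewal measures through an invariance property.

\begin{thm}\label{thm:renewal}
Let $\mu$ be of type $\mathrm{III}_1$ and satisfy \eqref{H}. For $v\in W$, $j\ge0$ and $f\in C_c(\R)$,
\[
\lim_{r\to\infty}\sum_{w\succeq v,\ \beta(w)=j}m_wf(I(w)-r)=\frac{m_vb_j}{h}\int f(s)\,ds .
\]
\end{thm}

\begin{proof}
For $u,v\in W$, let $U_r^{v,u}$ be the sum of the measures $m_w\delta_{I(w)-r}$ over all $w\in W$ which begin with $v$ and end with $u$. By \eqref{H}, these measures are uniformly bounded on unit intervals. Let $r\to\infty$ along any sequence for which all of them converge vaguely, with limits $U^{v,u}$. We claim that $U^{v,u}=h^{-1}m_vm_u\,ds$.

\emph{Step 1.} Fix $u$ and $f$, and consider the uniformly bounded functions
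\[
F_r(x,t):=\sum_{n:\ x|n\text{ ends with }u}f(I_n(x)+t-r).
\]
Almost everywhere, $I_n(\sigma x)+J(x)-I_{n+1}(x)\to0$. Boundedly many terms contribute to $F_r$ and to $F_r\circ\tilde\sigma$, and their indices tend to infinity with $r$. Hence $F_r\circ\tilde\sigma-F_r\to0$ almost everywhere.

Composition with $\tilde\sigma$ is weak-$*$ continuous on $L^\infty$. So each weak-$*$ limit point of $(F_r)$ is invariant, and therefore constant. On the other hand,
\[
\int_{[v]}F_r(x,t)\,d\mu(x)\longrightarrow\int f(s+t)\,dU^{v,u}(s),
\]
and the right side is continuous in $t$. It thus equals $m_v$ times a number independent of $v$ and $t$. It follows that $U^{v,u}=m_vc(u)\,ds$ for some $c(u)\ge0$, and that $F_r\to c(u)\int f$ in the weak-$*$-topology.

\emph{Step 2.} Set $c(u):=0$ for $u\notin W$. Clearly $c(u)=\sum_ic(iu)$. For large $r$, the sets
\[
\{n:I_n(x)\in[r,r+\Lambda]\}\quad\text{and}\quad\{n:I_{n+1}(x)\in[r,r+\Lambda]\}
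\]
are integer intervals which differ by a shift of one. So $\Lambda\,|c(u)-\sum_ic(ui)|\le1$ for all $\Lambda>0$, whence $c(u)=\sum_ic(ui)$. For any $G\ge0$,
\begin{equation}\label{eq:back}
\sum_wm_wG(w)=\int\sum_{n\ge0}G(x_{-n+1}\cdots x_0)\,d\hat\mu .
\end{equation}
Together with \eqref{H}, this gives $c(u)\le Cm_u$. Thus $c$ defines an invariant measure which is absolutely continuous with respect to $\mu$. By ergodicity, $c(u)=\kappa m_u$ for a constant $\kappa$.

\emph{Step 3.} Take $u=\varnothing$ and $f\ge0$ with $\int f=1$, and put $G(s):=\int_s^\infty f$. For large $r$, invariance of $\mu$ and telescoping give
\begin{align*}
1&=\int\sum_{n\ge0}\bigl(G(I_n(\sigma x)-r)-G(I_{n+1}(x)-r)\bigr)\,d\mu\\
&=\int\!\!\int_0^\infty\sum_{n\ge0}\one\{t<J_n(x)\}\,f(I_{n+1}(x)-t-r)\,dt\,d\mu .
\end{align*}
For almost every $(x,t)$, the last sum equals $\one\{t<J(x)\}F_r(x,-t)$ once $r$ is large. Both are dominated by the integrable function $C\one\{t\le\sup_nJ_n(x)\}$. By Step 1, $1=\kappa\int J\,d\mu=\kappa h$. This proves the claim, and so $U_r^{v,u}\to h^{-1}m_vm_u\,ds$ as $r\to\infty$ without restriction.

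Finally, sum over the words $u$ of length $p$ with $\beta(u)=j$. This gives the assertion with $\beta(w)$ replaced by the value of $\beta$ on the last $p$ letters of $w$, and with $b_j$ replaced by $\hat\mu(\beta_p=j)$. By \eqref{eq:back} and \eqref{H}, the error is $O(\hat\mu(\beta_p\ne\beta_\infty))$, uniformly for large $r$. Let $p\to\infty$.
\end{proof}

\subsection{The type of a Gibbs measure}

We use a variant of the essential values of Krieger and Schmidt \cite{Sc}. Call a compact set $K\subset\R$ \emph{essential} if there is $\delta>0$ with the following property. For every $n$, every Borel set of measure greater than $1-\delta$ contains points $sz$ and $s'z$, where $s,s'$ are words, which share their first $n$ letters and satisfy
\begin{equation}\label{eq:ess}
\lim_{k\to\infty}\bigl(I(s\,(z|k))-I(s'(z|k))\bigr)\in K .
\end{equation}

\begin{lem}\label{lem:ess}
Let $\mu$ be ergodic and not of type $\mathrm{III}_1$. Then there is a discrete subgroup $\Gamma$ of $\R$ which meets every essential set. It can be chosen so that $\mu$ is lattice if $\Gamma\ne\{0\}$.
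\end{lem}

\begin{proof}
Let $F$ be invariant and non-constant, with $|F|\le1$. Regard $\Phi(x):=F(x,\cdot)$ as a point in the unit ball of $L^\infty(\R)$ with the weak-$*$-topology. This ball is a compact metrisable space on which the translations $\theta_c$ act continuously. Almost everywhere,
\[
\Phi(x)=\theta_{J(x)}\Phi(\sigma x).
\]
The stabiliser of $\Phi(x)$ is therefore a $\sigma$-invariant function of $x$. It is measurable, because the points fixed by some element of a given compact interval form a closed set. So it is almost everywhere equal to one closed subgroup $\Gamma$. If $\Gamma=\R$, then $F$ is constant by ergodicity. Hence $\Gamma$ is discrete.

Let $K$ be essential. By Lusin's theorem there is a compact set $E$ of measure greater than $1-\delta$ on which $\Phi$ is continuous. We may assume that the above almost everywhere statements, and $J_n\to J$, hold along the forward orbit of each point of $E$. Take $x=sz$ and $x'=s'z$ in $E$ as in the definition. The limit $c$ in \eqref{eq:ess} equals $S_{|s|}J(x)-S_{|s'|}J(x')$, so $\Phi(x)=\theta_c\Phi(x')$. Letting $n\to\infty$ along a subsequence, we find $x_\infty\in E$ and $c_\infty\in K$ with $\Phi(x_\infty)=\theta_{c_\infty}\Phi(x_\infty)$. Thus $c_\infty\in\Gamma$.

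Suppose that $\Gamma=\tau\Z$ with $\tau>0$. For $\xi\in(2\pi/\tau)\Z$, the function $g_\xi(x):=\int_0^\tau F(x,t)e^{-i\xi t}\,dt$ satisfies $g_\xi=e^{i\xi J}g_\xi\circ\sigma$. So $g_0$ and all $|g_\xi|$ are constant. As $F$ is not constant, $g_\xi\neq0$ for some $\xi\ne0$.
\end{proof}

\begin{thm}\label{thm:type}
Let $\mu$ be ergodic and not of type $\mathrm{III}_1$.
\begin{enumerate}
\item If $\mu$ is a DLR measure, then it is an arithmetic Markov measure.
\item If $\mu$ is non-atomic and submultiplicative, then it is lattice.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma$ be as in Lemma \ref{lem:ess}.

(1) We start with an observation. Suppose that $u,u'\in W$ have the same first letter and the same last letter, and that $I(wuv)-I(wu'v)$ lies in a compact set $K$ whenever $wuv\in W$. Then $K$ is essential. Indeed, replacing $u$ by $u'$ maps $\sigma^{-n}[u]$ bijectively onto $\sigma^{-n}[u']$. It distorts measure by a factor of at most $C:=\max_{c\in K}e^{|c|}$, so $\delta=m_u/(1+C)$ works.

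Let $c_0=c_{u,u'}(y,z)$ for an interchangeable pair, and let $\eps>0$. After extending $u$ and $u'$ by long pieces of $y$ and $z$, the observation applies with $K=[c_0-\eps,c_0+\eps]$. Hence $c_0\in\Gamma$. Being continuous with values in a discrete set, each $c_{u,u'}$ depends on finitely many coordinates.

Choose $N$ with $\mathcal A^N>0$. Let $x,x'$ be admissible two-sided sequences which agree outside $[i,j]$. Join them by sequences $x=x^{(i-1)},x^{(i)},\dots,x^{(j)}=x'$, where $x^{(t)}$ agrees with $x'$ on $(-\infty,t]$ and with $x$ on $[t+N,\infty)$. For $i\le t<j$, fill the gap admissibly by a word depending only on its two neighbouring letters.

Consecutive sequences differ by an interchange of words of length $N+2$, and there are finitely many such interchanges. So there is $p\ge1$, independent of $i$ and $j$, such that
\[
\lim_{n\to\infty}\bigl(I(x_{-n}\cdots x_n)-I(x'_{-n}\cdots x'_n)\bigr)
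\]
depends only on the coordinates in $[i-p,j+p]$. By martingale convergence, the conditional law of $x_i\cdots x_j$ given all other letters depends only on the $p$ nearest letters on each side. The process of $p$-blocks is thus a stationary finite-valued Markov random field on $\Z$. Every such field is a Markov chain \cite{CHMMP}, so $\mu$ is Markov of order $p$.

If $|s|=p$ and $u\in W$ begins and ends with $s$, the Markov property gives $I(wuv)-I(wsv)=I(u)-I(s)$. By the observation, this number lies in $\Gamma$. So $\mu$ is arithmetic.

(2) It suffices to find an essential set which does not contain $0$. Let $C\ge1$ be the constant of submultiplicativity. For $w\in W$, the bounded martingale $m_{w(z|k)}/(m_wm_{z|k})$ converges almost everywhere to a function $g_w(z)\le C$, and
\[
\mu\{wz:z\in B\}=m_w\int_Bg_w\,d\mu .
\]
In particular $\mu(g_w\ge1/2)\ge1/(2C)$. Choose $q$ with $I_q\ge1+\ln(2C^2)$ everywhere, and an integer $k\ge4C$. Then choose $\Lambda\ge1$ with $\mu(S_{kq}J>\Lambda)<1/(8C)$.

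Let $\mu(E)>1-1/(16C)$ and let $n$ be given. Some $w\in W$ of length $n$ has $\mu([w]\setminus E)\le m_w/(16C)$. The set
\[
B:=\{z:\ g_w(z)\ge1/2,\ wz\in E,\ S_{kq}J(z)\le\Lambda\}
\]
then has measure greater than $\frac1{2C}-\frac1{8C}-\frac1{8C}=\frac1{4C}$. By the pigeonhole principle, $\mu(B\cap\sigma^{-p}B)>0$ for some $p\in\{q,2q,\dots,kq\}$. For almost every $z$ in this intersection, the points $wz$ and $w\sigma^pz$ lie in $E$, and their limit in \eqref{eq:ess} is
\[
S_pJ(z)-\ln g_w(z)+\ln g_w(\sigma^pz).
\]
Since $I_p-\ln C\le S_pJ\le S_{kq}J$, this number lies in $[1,\Lambda+\ln(2C)]$. So that interval is essential.
\end{proof}

\section{Representing ergodic measures by spectral triples}\label{sec:main}

Let $\mu$ be any non-atomic Borel probability measure with support $X\subseteq\Sigma^{\mathbb N}$, and let $C(X)$ act on $L^2(\mu)$ by multiplication. Write $\langle f\rangle_w$ for the mean of $f$ over $[w]$. The operators
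\[
\Delta_wf:=\sum_{i:\,wi\in W}\langle f\rangle_{wi}\one_{[wi]}-\langle f\rangle_w\one_{[w]}\qquad(w\in W)
\]
are mutually orthogonal projections of rank $\beta(w)$. Together with the constants, their ranges span $L^2(\mu)$. The Dirac operator of \cite{KS}, written without a choice of Haar basis, is
\[
D:=\sum_{w\in W}\lambda_w\Delta_w,\qquad\lambda_\varnothing:=1,\qquad\lambda_w:=\frac{\max(\beta(w),1)}{m_w}\quad(w\ne\varnothing).
\]
The locally constant functions form a core. The resolvent is compact, since $\max_{|w|=n}m_w\to0$. If $a$ depends on the first $n$ letters, then $\pi(a)$ is scalar on the range of $\Delta_w$ for $|w|\ge n$, so $[D,\pi(a)]$ is bounded and of finite rank. Hence $(C(X),L^2(\mu),D)$ is a spectral triple.

\subsection{The metric}

Invariance of $\mu$ is not needed in this subsection. We compare $L(a)$ with the Carleson norm
\[
\|a\|_*^2:=\sup_{v\in W}\frac1{m_v}\sum_{w\succeq v}\frac{\|\Delta_wa\|_2^2}{m_w^2}.
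\]
The method, a splitting into paraproducts, is classical in martingale harmonic analysis; compare \cite{Ja}. No doubling condition is imposed here.

\begin{lem}\label{lem:carleson}
For $a\in C(X)$ we have $(8l)^{-1/2}\|a\|_*\le L(a)\le12l\,\|a\|_*$.
\end{lem}

\begin{proof}
Note that $1\le\lambda_wm_w\le l$. Given $v$, let $u$ be its shortest prefix with $m_u\le2lm_v$. The function $\Delta_p\one_{[u]}$ vanishes unless $p\prec u$. For $p\prec u$ it is a non-negative constant on $[u]$, and these constants sum to $1-m_u$. So on $[u]$ the function $D\one_{[u]}$ is a constant $\kappa\in[0,1/(2m_v)]$.

For $w\succeq v$ and $g$ in the range of $\Delta_w$, it follows that
\[
Q_a(\one_{[u]},g)=(\lambda_w-\kappa)\langle a,g\rangle,\qquad\lambda_w-\kappa\ge\frac1{2m_w}.
\]
Hence $\sum_{w\succeq v}\|\Delta_wa\|_2^2/(4m_w^2)\le L(a)^2m_u\le2lL(a)^2m_v$. This is the first inequality.

For the second, expand locally constant $f$ and $g$ by the projections $\Delta_p$ and $\Delta_w$. Treat the constants as an extra index with eigenvalue $0$ which precedes all words. Then
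\[
Q_a(f,g)=\sum_{p,w}(\lambda_w-\lambda_p)\langle a\Delta_pf,\Delta_wg\rangle ,
\]
and only pairs with $p\prec w$ or $w\prec p$ contribute. If $p\prec w$, then $\Delta_pf$ is constant on $[w]$. So these pairs sum to
\begin{equation}\label{eq:para}
\sum_w\bigl(\lambda_w\langle f\rangle_w-\langle Df\rangle_w\bigr)\langle\Delta_wa,\Delta_wg\rangle .
\end{equation}
Put $\tilde f:=\sum_p\lambda_pm_p\Delta_pf$, so that $\|\tilde f\|_2\le l\|f\|_2$ and
\[
m_w\langle Df\rangle_w=\sum_{k<|w|}\frac{m_w}{m_{w|k}}\bigl(\langle\tilde f\rangle_{w|(k+1)}-\langle\tilde f\rangle_{w|k}\bigr).
\]
The weights increase with $k$ and lie in $[0,1]$. Write $f^*(x):=\sup_n|\langle f\rangle_{x|n}|$. Summation by parts gives
\[
m_w\,|\lambda_w\langle f\rangle_w-\langle Df\rangle_w|\le\inf_{[w]}G,\qquad G:=lf^*+2\tilde f^*,
\]
and Doob's inequality gives $\|G\|_2\le6l\|f\|_2$.

For $t>0$, group the words with $\inf_{[w]}G^2>t$ under the minimal such words, whose cylinders are disjoint. The sum of $\|\Delta_wa\|_2^2/m_w^2$ over all these words is then at most $\|a\|_*^2\,\mu(G^2>t)$. Integrating over $t$ and using the Cauchy--Schwarz inequality, we bound \eqref{eq:para} by $6l\|a\|_*\|f\|_2\|g\|_2$. The pairs with $w\prec p$ are symmetric.
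\end{proof}

For $x\in X$ and $n\ge0$, define
\[
R_n(x):=\sum_{k\ge n}\bigl(m_{x|k}-m_{x|(k+1)}\bigr)\sqrt{\frac{m_{x|k}}{m_{x|(k+1)}}}\ \in\ [m_{x|n},\infty].
\]

\begin{thm}\label{thm:metric}
Let $\mu$ be non-atomic.
\begin{enumerate}
\item If the longest common prefix of $x\ne y$ has length $n$, then
\[
\frac{R_n(x)+R_n(y)}{192\,l}\le d(\delta_x,\delta_y)\le17\sqrt l\,\bigl(R_n(x)+R_n(y)\bigr).
\]
\item The triple is a spectral metric space if and only if $\sup_xR_0(x)<\infty$.
\item The pseudo-metric $d$ is a metric inducing the weak-$*$-topology if and only if $\sup_xR_n(x)\to0$.
\item The condition in (3) holds if $m_{wi}\ge cm_w^\kappa$ for all $wi\in W$, where $c>0$ and $1\le\kappa<3$. If $\kappa=1$, then $d(\delta_x,\delta_y)$ is comparable to the measure of the smallest cylinder containing $x$ and $y$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $x$ and $n$, and abbreviate $m_k:=m_{x|k}$. Let $n_0:=n$, and let $n_{s+1}$ be the first $k$ with $m_k\le m_{n_s}/2$. For a given $s$, write $i=n_s$ and $j=n_{s+1}$, and put
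\[
t_s:=m_i^{3/2}m_j^{-1/2},\qquad\chi_s:=\frac{\one_{[x|j]}}{m_j}-\frac{\one_{[x|i]}}{m_i}.
\]
The terms of $R_n(x)$ with $i\le k<j$ sum to at most $t_s$. If $m_j\ge m_i/4$, they sum to at least $m_i/2\ge t_s/4$. Otherwise the last one alone is at least $(m_i/4)\sqrt{m_i/(2m_j)}\ge t_s/6$. Hence
\[
R_n(x)\le\sum_st_s\le6R_n(x).
\]

\emph{Upper estimate.} The function $\chi_s$ lies in the sum of the ranges of $\Delta_{x|k}$ for $i\le k<j$, and $\|\chi_s\|_2^2\le1/m_j$. Also $\sum_{i\le k<j}\|\Delta_{x|k}a\|_2^2\le m_i^3\|a\|_*^2$. So
\[
|\langle a\rangle_{x|j}-\langle a\rangle_{x|i}|=|\langle a,\chi_s\rangle|\le t_s\|a\|_* .
\]
Summing over $s$ and using Lemma \ref{lem:carleson}, we get
\begin{equation}\label{eq:upper}
|a(x)-\langle a\rangle_{x|n}|\le17\sqrt l\,R_n(x)\qquad\text{whenever }L(a)\le1 .
\end{equation}

\emph{Test functions.} Let $a_s:=t_sm_j\chi_s$ and $a:=\sum_{s<S}a_s$. We have $\|a_s\|_2^2\le m_i^3$, and $m_k>m_i/2$ for $i\le k<j$. Therefore $\sum_w\|\Delta_wa_s\|_2^2/m_w^2\le4m_{n_s}$.

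In $\|a\|_*$ only the words $v=x|k$ matter. For such $v$, only the $s$ with $n_{s+1}>k$ contribute, and these have $m_{n_s}<2m_k$. Summing a geometric series gives $\|a\|_*^2\le16$. Thus
\begin{equation}\label{eq:lower}
L(a)\le48l,\quad a(x)\ge\frac12\sum_{s<S}t_s,\quad\langle a\rangle_{x|n}=0,\quad a\ge-2,
\end{equation}
where the last bound uses $a_s\ge-m_{n_s}$. Moreover $a\le0$ outside $[x|(n+1)]$. Letting $S\to\infty$ and exchanging the roles of $x$ and $y$, we obtain (1) from \eqref{eq:upper} and \eqref{eq:lower}.

(2) If $R_0$ is bounded, then so is $d$, by \eqref{eq:upper}. Otherwise choose points $x^{(k)}$ with $R_0(x^{(k)})>4^k$, and let $p:=\sum_{k\ge1}2^{-k}\delta_{x^{(k)}}$. By \eqref{eq:lower} with $n=0$, we have $48l\,d(p,\mu)\ge2^{k-1}-2$ for every $k$.

(3) By \eqref{eq:upper}, for each $n$ there is $C_n$ such that all states $p,q$ satisfy
\[
d(p,q)\le34\sqrt l\,\sup_xR_n(x)+C_n\sum_{|w|=n}|p([w])-q([w])|.
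\]
So if $\sup_xR_n(x)\to0$, then $d$ is finite and weak-$*$ convergence implies convergence in $d$. The reverse implication holds because $L(\one_{[w]})<\infty$.

If the condition fails, there are $\eps>0$, $n_k\to\infty$ and $x^{(k)}\to x$ with $R_{n_k}(x^{(k)})\ge\eps$. The point mass at $x^{(k)}$ and the normalised restriction of $\mu$ to $[x^{(k)}|n_k]$ both tend to $\delta_x$ in the weak-$*$-topology. By \eqref{eq:lower}, their distance is at least $\eps/(96l)$.

(4) Here $m_j\ge c(m_i/2)^\kappa$, so $t_s\le Cm_i^{(3-\kappa)/2}$. Hence $m_{x|n}\le R_n(x)\le C'm_{x|n}^{(3-\kappa)/2}$.
\end{proof}

\begin{rmk}
The exponent $3$ is sharp, even for mixing measures. Consider the stationary renewal process on $\{0,1\}$ in which a gap of $k$ zeros has probability proportional to $2^{-k}$ for even $k$, and to $2^{-\kappa k}$ for odd $k$. It satisfies $m_{wi}\ge cm_w^\kappa$. For odd $k$, the step from $10^k$ to $10^k1$ contributes a term of order $2^{(\kappa-3)k/2}$ to the series defining $R_0$. So the condition in (3) fails for $\kappa=3$, and $d$ is not even finite for $\kappa>3$.
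\end{rmk}

\subsection{The noncommutative integral}

\begin{thm}\label{thm:integral}
Let $\mu$ be ergodic with $h>0$.
\begin{enumerate}
\item If $|D|^{-1}\in\mathcal L^{1,+}$, then for each Dixmier trace there is a finite invariant measure $\nu_\omega\ge0$ such that
\[
\Tr(\pi(a)|D|^{-1})=\frac bh\int a\,d\mu+\int a\,d\nu_\omega\qquad(a\in C(X)).
\]
\item Condition \eqref{U} holds if and only if $|D|^{-1}\in\mathcal L^{1,+}$ and \eqref{eq:int} holds for all $a$ and all Dixmier traces. This is the case if cylinder measures decay exponentially or if $\sum_n\alpha(n)<\infty$.
\end{enumerate}
Conversely, let $\nu$ be any finite invariant measure on $\Sigma^{\mathbb N}$. There is a fully supported $\mu$ with $h>0$ and $\alpha(n)=O(1/n)$ for which $d$ metrises the weak-$*$-topology, $|D|^{-1}\in\mathcal L^{1,+}$, and $\nu_\omega=\nu$ for every $\omega$. On two letters, there are two distinct measures of this kind with the same noncommutative integral.
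\end{thm}

\begin{proof}
The operator $\pi(\one_{[v]})|D|^{-1}$ differs by finite rank from $T_v:=\sum_{w\succeq v}\lambda_w^{-1}\Delta_w$. Each non-empty branching word $w\succeq v$ gives $T_v$ the eigenvalue $m_w/\beta(w)$ with multiplicity $\beta(w)$. So the function $\Theta_v$ of Lemma \ref{lem:taub} for $T_v$ satisfies
\begin{equation}\label{eq:theta}
\int_{[v]}Z_{r-\ln l}\,d\mu-C_v\le\Theta_v(r)\le\int_{[v]}Z_r\,d\mu+C_v .
\end{equation}

(1) The positive functional $a\mapsto\Tr(\pi(a)|D|^{-1})$ is given by a finite measure $\tau$. Lemma \ref{lem:taub}, \eqref{eq:theta}, Proposition \ref{prop:Z}(1) and Fatou's lemma give $\tau([v])\ge bm_v/h$. It remains to show that $\tau$ is invariant.

For a non-negative family $(t_w)_{w\in W}$, write $\Tr(t_w)$ for the trace of the corresponding diagonal operator. A Dixmier trace is additive, and on positive operators it depends only on the non-zero eigenvalues. So it does not change if groups of at most $l$ eigenvalues are replaced by their sums. Hence
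\[
\tau([v])=\Tr\bigl(m_w\one\{w\succeq v,\ w\text{ branching}\}\bigr).
\]
If $iw$ is branching then so is $w$, and $\sum_im_{iw}=m_w$. Therefore
\[
\tau(\sigma^{-1}[v])=\Tr\Bigl(\sum_im_{iw}\one\{w\succeq v,\ iw\text{ branching}\}\Bigr)\le\tau([v]).
\]
Summed over all $v$ of a given length, both sides give $\tau(X)$. So equality holds for each $v$.

(2) By Proposition \ref{prop:Z}(2), \eqref{eq:theta} and Lemma \ref{lem:taub}, condition \eqref{U} holds if and only if the means \eqref{eq:means} for $|D|^{-1}$ converge to $b/h$. This is equivalent to $|D|^{-1}\in\mathcal L^{1,+}$ together with $\Tr(|D|^{-1})=b/h$ for all $\omega$. By (1), the latter means that all $\nu_\omega$ vanish. The sufficient conditions are those of Proposition \ref{prop:Z}(3).

For $\nu\ne0$, the last assertions follow from Theorem \ref{thm:defect}, using \eqref{eq:theta}, Lemma \ref{lem:taub} and Theorem \ref{thm:metric}(4) with $\kappa=2$. For $\nu=0$, take a Bernoulli measure.
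\end{proof}

\begin{cor}
Let $\mu$ be ergodic. Suppose that it is a DLR measure, or a non-atomic Bowen--Gibbs measure, or a weak Gibbs measure for a potential $\psi$ with $\int\psi\,d\nu<0$ for all invariant probability measures $\nu$ on $X$. Then $d$ metrises the weak-$*$-topology, $|D|^{-1}\in\mathcal L^{1,+}$, and \eqref{eq:int} holds.
\end{cor}

\begin{proof}
In the first two cases, Lemma \ref{lem:H} gives exponential decay and $m_{wi}\ge cm_w$. In the third, $n^{-1}\max S_n\psi\to\max_\nu\int\psi\,d\nu<0$, so cylinder measures decay exponentially. Moreover $\|I_{n+1}-I_n\|_\infty=o(n)$, so $m_{wi}\ge cm_w^2$. Now apply Theorems \ref{thm:metric} and \ref{thm:integral}.
\end{proof}

\subsection{The Weyl law}

\begin{thm}\label{thm:weyl}
If $\mu$ is of type $\mathrm{III}_1$ and satisfies \eqref{H}, then \eqref{eq:weyl} holds for all $a\in C(X)$. Moreover, the following hold.
\begin{enumerate}
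\item An ergodic DLR measure satisfies \eqref{eq:weyl} for all $a$ unless it is an arithmetic Markov measure. In that case $k\,s_k(|D|^{-1})$ does not converge.
\item Every ergodic, non-atomic, non-lattice submultiplicative measure satisfies \eqref{eq:weyl} for all $a$.
\end{enumerate}
\end{thm}

\begin{proof}
For $v\neq\varnothing$, let $N_v(\lambda)$ be the sum of $\beta(w)$ over the $w\succeq v$ with $\lambda_w\le\lambda$. Put $f_j(s):=je^s\one\{s\le-\ln j\}$. Then
\[
e^{-r}N_v(e^r)=\sum_{j=1}^{l-1}\ \sum_{w\succeq v,\ \beta(w)=j}m_wf_j(I(w)-r).
\]
Each $f_j$ has integral one, a single discontinuity and exponential decay. The renewal measures are uniformly bounded on unit intervals, so Theorem \ref{thm:renewal} extends to $f_j$. Hence $N_v(\lambda)/\lambda\to bm_v/h$.

Suppose that $a$ takes a constant value $a_v$ on each cylinder $[v]$ of length $n\geq1$. The number of singular values of $\pi(a)|D|^{-1}$ which are at least $\eps$ is then
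\[
\sum_{|v|=n}N_v(|a_v|/\eps)+O(1)=\frac1\eps\Bigl(\frac bh\int|a|\,d\mu+o(1)\Bigr)\qquad(\eps\to0).
\]
This is \eqref{eq:weyl} for locally constant $a$. In particular $s_k(\pi(a')|D|^{-1})\le C\|a'\|_\infty/k$ for all $a'\in C(X)$. The general case follows by uniform approximation and the inequality $s_{j+k-1}(T+T')\le s_j(T)+s_k(T')$.

The positive statements in (1) and (2) now follow from Lemma \ref{lem:H} and Theorem \ref{thm:type}.

Finally, let $\mu$ be an arithmetic Markov DLR measure of order $p$. For $s,s'\in W$ of length $p$, fix a word $v$ such that $s'v\in W$ ends with $s$. If $w$ begins with $s$ and ends with $s'$, then
\[
I(w)+I(s'v)-I(s')=I(wv)\in I(s)+\tau\Z .
\]
So the numbers $\ln\lambda_w$ lie in finitely many cosets of $\tau\Z$, and the ratio of consecutive singular values of $|D|^{-1}$ does not tend to one. By Theorem \ref{thm:integral}, a limit of $k\,s_k(|D|^{-1})$ could only be $b/h\in(0,\infty)$. Hence there is no limit.
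\end{proof}

Submultiplicativity in (2) cannot be weakened to \eqref{H}.

\begin{prop}\label{prop:chacon}
There is an ergodic non-lattice measure which satisfies \eqref{H} and for which \eqref{eq:weyl} fails with $a=1$.
\end{prop}

\begin{proof}
Let $Y$ be Chacon's subshift, generated by the words $B_0=0$ and $B_{n+1}=B_nB_n1B_n$, with its unique invariant measure. Given $y\in Y$, attach to each position $n$ an independent label, uniformly distributed on $2+y_n$ values. The resulting measure $\mu$ on five letters is a factor of $Y\times\Omega$, where $\Omega$ is a Bernoulli shift. It is therefore ergodic, and it satisfies \eqref{H} with $M=1$. Since $Y$ has zero entropy, $J=\ln(2+y_1)$.

Suppose that $g=e^{i\xi J}g\circ\sigma$ with $|g|=1$. Then $g(y,\zeta)\overline{g(y,\zeta')}$ is invariant on the ergodic system $Y\times\Omega\times\Omega$, so $g$ depends on $y$ alone. We now use Chacon's argument \cite{Cha}. Let $t_n$ be the sum of $\ln(2+y_i)$ over the letters of $B_n$. For large $n$, the function $g$ is nearly constant on most of some level of the tower over $B_n$. One third of this level returns to it with Birkhoff sum $t_n$, and another third with sum $t_n+\ln3$. So $e^{i\xi t_n}\to1$ and $e^{i\xi\ln3}=1$.

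As $t_{n+1}=3t_n+\ln3$, we get $e^{i3^n\xi\ln2}\to1$, and hence $\xi\ln2\in2\pi\mathbb Q$. Since $\ln2/\ln3$ is irrational, $\xi=0$. Thus $\mu$ is non-lattice.

For $k\ge2$, the subshift $Y$ has $p(k)=2k-1$ words of length $k$ \cite{Fer}. Their measures take at most $3(p(k+1)-p(k))=6$ values \cite{Bo}. A word of length $|B_n|$ lies inside $B_nB_n$ or $B_n1B_n$, so its number of ones takes at most two values. On the words $w\in W$ of length $|B_n|$, all of which are branching, the pair $(m_w,\beta(w))$ therefore takes at most $6\cdot2\cdot4=48$ values. One of these pairs $(m,\beta)$ carries measure at least $1/48$, and the eigenvalue $\lambda=\beta/m$ then has multiplicity at least $\lambda/48$. These eigenvalues tend to infinity with $n$, which rules out \eqref{eq:weyl}.
\end{proof}

\end{document}
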